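\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\bn}{\mathbf{n}}

\begin{document}

\title[A tableau formula for the Calogero model]{A tableau formula for the
orthogonal eigenfunctions of the $N$-body Calogero model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for the standard orthogonal eigenbasis of the quantum
Calogero model with harmonic confinement, that is, for the multivariable Hermite
polynomials. It holds for every particle number $N$ and every positive coupling.
Each eigenfunction is expanded in free boson states by a terminating
$3N(N-1)/2$-fold sum whose weights are products of linear factors. The main step
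is to compute all Pieri coefficients of these polynomials, of which only the
extreme ones were known. We also obtain an $N^2$-fold formula of another type and
extend the main result to the deformed Calogero model. Finally, we prove a
non-vanishing conjecture of Halln\"as and Langmann whenever the coupling is not an
algebraic integer, and show that it can fail otherwise.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
The subject of this paper is the Calogero Hamiltonian \cite{Cal,Su}
\begin{equation*}
\mathcal H=\sum_{j=1}^N\bigl(-\partial_{x_j}^2+x_j^2\bigr)
+2\lambda(\lambda-1)\sum_{j<k}\frac1{(x_j-x_k)^2}
\end{equation*}
for $N\ge1$ identical particles and coupling $\lambda>0$. Its ground state
$\psi_0=\prod_j\ee^{-x_j^2/2}\prod_{j<k}|x_j-x_k|^\lambda$ has energy
$E_0=N(1+\lambda(N-1))$, and
\begin{equation}\label{reduced}
\psi_0^{-1}\mathcal H\psi_0-E_0=2\sum_jx_j\partial_{x_j}-\Delta_\lambda,\qquad
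\Delta_\lambda=\sum_j\partial_{x_j}^2
+2\lambda\sum_{j<k}\frac{\partial_{x_j}-\partial_{x_k}}{x_j-x_k}.
\end{equation}
The operator $\ee^{-\Delta_\lambda/4}$ maps every homogeneous symmetric polynomial
of degree $d$ to an eigenfunction of (\ref{reduced}) with eigenvalue $2d$, so the
levels are highly degenerate. The degeneracy is resolved by the {\em multivariable
Hermite polynomials} of Lassalle and Macdonald \cite{La,Mac2},
\begin{equation*}
H_\mu=\ee^{-\Delta_\lambda/4}J_\mu .
\end{equation*}
Here $\mu$ is a partition with at most $N$ parts and $J_\mu$ is the monic Jack
polynomial, denoted $P_\mu^{(1/\lambda)}$ in \cite{Mac}. The functions
$\psi_0H_\mu$ form an orthogonal basis, they diagonalize $N$ commuting integrals of
the model, and their norms are known products \cite{BF,vD}. We want to write them
down in closed form.

Sutherland \cite{Su} expanded the eigenfunctions in free boson states, that is, in
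products of one-variable Hermite polynomials, and obtained a triangular recursion
for the coefficients. Halln\"as and Langmann \cite[Theorem 1.1]{HL1} solved a
different recursion and found explicit eigenfunctions $P_\bn$,
$\bn\in\mathbb Z^N$. Those labelled by partitions were later shown to form a basis
\cite{Ha,HL2}, and the construction was extended to deformed models \cite{HL2}.
However, the $P_\bn$ are in general not orthogonal, and their coefficients are sums
over paths whose length grows with the degree.

For the $H_\mu$ themselves there are determinantal formulas whose size grows with
$\mu$ \cite{DLM}, as well as recursions and a formula obtained as a limit from the
Laguerre case \cite{DES}. The work closest to ours is that of van Diejen and Emsiz
\cite{vDE}. They build the symmetric Wilson, continuous Hahn, Jacobi, Laguerre and
Hermite polynomials one variable at a time, by reducing the branching rule to the
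Pieri rule for multiplication by elementary symmetric polynomials. In the Hermite
case alone the required Pieri coefficients were missing. Van Diejen \cite{vD} had
found the structure of the rule and its extreme coefficients (see \cite{DH} for a
lift to symmetric functions), and \cite[Section 7]{vDE} records that no general
expression was available. We know of no later solution. We compute all these
coefficients in Theorem~\ref{pieri} and deduce the following result.

Let
\begin{equation*}
h_r(u;\sigma)=\sum_{0\le 2k\le r}\frac{r!}{k!\,(r-2k)!}
\Bigl(-\frac\sigma2\Bigr)^ku^{r-2k},\qquad h_r(u)=h_r(u;\tfrac12),
\end{equation*}
be the monic Hermite polynomials, with $h_r=0$ for $r<0$. For partitions
$\nu\subset\mu$ put $d_j=\mu_j'-\nu_j'$, where a prime denotes the conjugate
partition. We call $\mu/\nu$ a {\em double strip} if $d_j\le2$ for all $j$. Let
$K=\{j:d_j=1\}$ be the set of columns containing a single box. A {\em marking} is a
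map $c:K\to\{0,1,2\}$ that increases weakly along rows: $c_j\le c_k$ if $j<k$ and
$\nu_j'=\nu_k'$. Its degree is
\begin{equation}\label{deg}
\deg c=\#\{j\in K:c_j=2\}-\#\{j\in K:c_j<2\}.
\end{equation}
For a number $n$ put
\begin{equation*}
z_j=j-1+\lambda(n-1-\nu_j'),\qquad v(t)=\frac{t+1}{t},\qquad
s(t)=\frac{(t+1)(t+\lambda-1)}{t(t+\lambda)},
\end{equation*}
and give the marked strip the weight
\begin{equation}\label{weight}
\begin{split}
w_n(\mu/\nu,c)={}&\prod_{d_j=2}\frac{z_j}2\;
\prod_{j<k}\prod_{r=1}^{d_k-d_j}s(z_k-z_j-r\lambda)\\
&\times\prod_{c_j<2}\frac{(-1)^{c_j}z_j}2
\prod_{c_j=c_k+1}v(z_j-z_k)\prod_{c_j=c_k+2}s(z_j-z_k).
\end{split}
\end{equation}
The products in the second line run over elements and ordered pairs of elements of
$K$, and empty products equal one. A {\em marked tableau} of shape $\mu$ is a chain
\begin{equation*}
\emptyset=\mu^{(0)}\subset\mu^{(1)}\subset\dots\subset\mu^{(N)}=\mu
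\end{equation*}
in which $\mu^{(n)}$ has at most $n$ parts and each $\mu^{(n)}/\mu^{(n-1)}$ is a
double strip with a marking $c^{(n)}$.

\begin{theorem}\label{main}
For all $N\ge1$, all $\lambda>0$ and all partitions $\mu$ with at most $N$ parts,
\begin{equation}\label{mainformula}
H_\mu(x_1,\dots,x_N)=\sum\ \prod_{n=1}^N
w_n\bigl(\mu^{(n)}/\mu^{(n-1)},c^{(n)}\bigr)\,h_{\deg c^{(n)}}(x_n),
\end{equation}
where the sum is over the marked tableaux of shape $\mu$. No denominator in this
formula vanishes.
\end{theorem}

\noindent(The theorem is proved in Sections~\ref{sec31}--\ref{sec33}.)

\medskip

The number of summation indices does not depend on $\mu$. The chain is given by
$\binom N2$ integers, and a marking by the two places in each row where the mark
goes up. Row $n$ of the $n$th strip needs no index: its single boxes, if any, start
in column $1$, where $z_1=0$, so they all have mark $2$ in a non-zero term. This
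leaves $3\binom N2$ indices, three for each pair of particles. Moreover, the
columns with given $(\nu_j',\mu_j',c_j)$ form an interval on which $z_j$ increases
in unit steps, and $s(t)=v(t)/v(t+\lambda-1)$. The products in (\ref{weight})
therefore telescope to Pochhammer symbols, and (\ref{mainformula}) is a terminating
multiple hypergeometric sum. Its part of top degree is the tableau formula for
$J_\mu$ \cite[Section VI.10]{Mac}.

One might hope for a formula of this kind without cancellations, or with only two
indices per pair. We show in Section~\ref{sec34} that both are impossible already
for $N=2$. If Hermite polynomials of linear forms are allowed in place of free boson
states, then $N^2$ indices suffice (Theorem~\ref{wave}).

Section~\ref{sec2} collects the known results that we use. Section~\ref{sec3}
contains the Pieri formula, the proof of Theorem~\ref{main} and the two complements
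just mentioned. Section~\ref{sec4} treats the deformed model. In
Section~\ref{sec5} we expand the $P_\bn$ in the $H_\mu$ and study the conjecture of
\cite{HL1} on their non-vanishing. Section~\ref{sec6} has some closing remarks, and
an appendix proves a standard limit.

\section{Hermite and Laguerre polynomials}\label{sec2}
We need the Hermite polynomials also in $m$ variables $y=(y_1,\dots,y_m)$, with
coupling $\theta>0$ and variance $\sigma\neq0$:
\begin{equation*}
H_\nu(y;\theta,\sigma)=\ee^{-\sigma\Delta_\theta/2}J_\nu(y;\theta).
\end{equation*}
Thus $H_\mu(x)=H_\mu(x;\lambda,\frac12)$, and changing $\sigma$ amounts to a
rescaling. The coefficients of $H_\nu$ are continuous in $\theta>0$, because those
of $J_\nu$ are.

Let $M_\nu$ be the monomial symmetric polynomials. Write $\kappa<\nu$ if
$\kappa\ne\nu$ and $\kappa_1+\dots+\kappa_j\le\nu_1+\dots+\nu_j$ for all $j$. For
$\sigma>0$, $H_\nu$ is the unique polynomial of the form
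$M_\nu+\sum_{\kappa<\nu}u_\kappa M_\kappa$ that is orthogonal to all $M_\kappa$,
$\kappa<\nu$, for the weight
$\prod_j\ee^{-y_j^2/2\sigma}\prod_{j<k}|y_j-y_k|^{2\theta}$ on $\mathbb R^m$
\cite{La,BF,vD}. The Laguerre polynomials $L_\nu(y;\theta,a)$ are defined in the
same way by the weight $\prod_jy_j^{a-1}\ee^{-y_j}\prod_{j<k}|y_j-y_k|^{2\theta}$
on $\mathbb R_+^m$. The two families are related by the well-known limit
\begin{equation}\label{limit}
H_\nu(y;\theta,\sigma)=\lim_{\rho\to\infty}\rho^{-|\nu|}
L_\nu(a+\rho y_1,\dots,a+\rho y_m;\theta,a),\qquad a=\sigma\rho^2;
\end{equation}
see Appendix~\ref{appA}.

Fix a partition $\nu$ with at most $m$ parts, and put
\begin{equation*}
\xi_j=\nu_j+(m-j)\theta,\qquad V(t)=1+\frac\theta t,\qquad S(t)=V(t)V(-t-1).
\end{equation*}
For disjoint index sets let $[A,B]=\prod_{j\in A,\,k\in B}V(\xi_j-\xi_k)$. Sums over
$\epsilon$ will always run over those $\epsilon\in\{-1,0,1\}^m$ for which
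$\nu+\epsilon$ is a partition, and in such a sum $K=\{j:\epsilon_j=0\}$. Our
starting point is the following theorem of van Diejen \cite[Section 2.3]{vD}; see
also \cite[Section 6]{vDE}. His variables are $x_j^2=y_j$, his parameters are
$g_0=\theta$, $g_1=a-\frac12$, $\omega=1$, and he states each power of $u$
separately.

\begin{prop}[van Diejen]\label{vDprop}
Let $\theta>0$ be irrational and $a\ge\frac12$. Then
\begin{equation}\label{L0}
L_\nu(0)=(-1)^{|\nu|}\prod_j\bigl(a+(m-j)\theta\bigr)_{\nu_j}
\prod_{j<k}\frac{((k-j+1)\theta)_{\nu_j-\nu_k}}{((k-j)\theta)_{\nu_j-\nu_k}},
\end{equation}
and the polynomials $\hat L_\nu=L_\nu/L_\nu(0)$ satisfy
\begin{equation*}
\prod_{j=1}^m(u-y_j)\,\hat L_\nu=\sum_\epsilon
\prod_{\epsilon_j=1}(\xi_j+a)\prod_{\epsilon_j=-1}\xi_j\;
\prod_{j\ne k}\prod_{r=0}^{\epsilon_j-\epsilon_k-1}V(\xi_j-\xi_k+r)\;
U^L_K(u)\,\hat L_{\nu+\epsilon},
\end{equation*}
where
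\begin{equation}\label{UL}
\begin{split}
U_K^L(u)=\sum_{K=A\sqcup B\sqcup C}&u^{|C|}\prod_{j\in A}(-\xi_j-a)
\prod_{k\in B}(-\xi_k)\\
&\times[A,B]\,[A,C]\,[C,B]\prod_{j\in A,\,k\in B}V(\xi_k-\xi_j-1).
\end{split}
\end{equation}
\end{prop}

We pass to the monic normalization using (\ref{L0}). In the ratio
$L_\nu(0)/L_{\nu+\epsilon}(0)$, an index with $\epsilon_j=1$ contributes
$-1/(\xi_j+a)$, and one with $\epsilon_j=-1$ contributes $-(\xi_j+a-1)$. A pair
$j<k$, with $t=\xi_j-\xi_k$ and $e=\epsilon_j-\epsilon_k$, contributes
$\prod_{r=0}^{e-1}V(t+r)^{-1}$ if $e\ge0$ and $\prod_{r=1}^{-e}V(t-r)$ if $e<0$.
Hence
\begin{equation}\label{Lpieri}
\prod_{j=1}^m(u-y_j)\,L_\nu=\sum_\epsilon(-1)^{m-|K|}\,\Psi_\epsilon
\prod_{\epsilon_j=-1}\xi_j(\xi_j+a-1)\;U_K^L(u)\,L_{\nu+\epsilon},
\end{equation}
with
\begin{equation*}
\Psi_\epsilon=\prod_{j<k}\prod_{r=1}^{\epsilon_k-\epsilon_j}S(\xi_j-\xi_k-r).
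\end{equation*}

The limit (\ref{limit}) cannot be taken term by term in (\ref{UL}). What is needed
is the coefficient of $\rho^{|K|}$ in $U_K^L(a+\rho u)$, whereas single terms are as
large as $\rho^{2|K|}$. The next subsection shows how these terms cancel.

\section{The solution}\label{sec3}

\subsection{A confluent limit}\label{sec31}
Fix $u$ and $\theta,\sigma>0$, and let $a=\sigma\rho^2$. For
$\eta=(\eta_1,\dots,\eta_p)$ and $\zeta=(\zeta_1,\dots,\zeta_q)$ define
\begin{align*}
\Phi(\eta|\zeta)&=\sum_{A\subset\{1,\dots,q\}}(a+\rho u)^{q-|A|}
\prod_{j\in A}\Bigl((-\zeta_j-a)\prod_{k\notin A}V(\zeta_j-\zeta_k)
\prod_{i=1}^pV(\eta_i-\zeta_j)\Bigr),\\
Z(\eta|\zeta)&=\sum_{I\subset\{1,\dots,p\}}(-1)^{p-|I|}
\prod_{i\in I}\Bigl(\prod_{l\notin I}V(\eta_l-\eta_i)
\prod_{k=1}^qV(\eta_i-\zeta_k)\Bigr).
\end{align*}
Sums of this type appear in the transformation formulas of Kajihara and Noumi
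\cite{KN}, and the recursion for $Z$ below is a form of Korepin's recursion for
domain wall partition functions \cite{Ko}.

\begin{lemma}\label{key}
If the $p+q$ numbers $\eta_i,\zeta_j$ are distinct, then
\begin{equation*}
\lim_{\rho\to\infty}\rho^{-p-q}\,\Phi(\eta|\zeta)
=(-\sigma)^p\,h_{q-p}(u;\sigma\theta)\,Z(\eta|\zeta).
\end{equation*}
\end{lemma}

\begin{proof}
We use twice that a rational function which is symmetric in two variables cannot
have a pole of order exactly one where they coincide.

First let $p=0$, and write $\Phi_q(\zeta)$ for $\Phi$. By the fact just stated,
$\Phi_q$ is a symmetric polynomial in $\zeta$. We show by induction on $q$ that
$\rho^{-q}\Phi_q(\zeta)\to h_q(u;\sigma\theta)$ for every $\zeta\in\mathbb C^q$.
The case $q=0$ is trivial. As $\zeta_q\to\infty$, the definition gives
$\Phi_q/\zeta_q\to-\Phi_{q-1}(\zeta_1,\dots,\zeta_{q-1})$. Thus $\Phi_q$ is an
affine function of each $\zeta_j$, with a slope that is $O(\rho^{q-1})$ by
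induction. Changing the $\zeta_j$ one at a time, we see that it suffices to treat
the point $\zeta_j=(q-j)\theta$.

At this point $V(\zeta_j-\zeta_k)=1+1/(k-j)$, which vanishes for $k=j-1$. So only
the sets $A=\{1,\dots,r\}$ contribute, and $\Phi_q=\ell_q(a+\rho u)$, where
\begin{equation*}
\ell_q(X)=\sum_{r=0}^q(-1)^r\binom qrX^{q-r}\prod_{j=1}^r\bigl(a+(q-j)\theta\bigr).
\end{equation*}
These are the monic Laguerre polynomials for the weight
$X^{a/\theta-1}\ee^{-X/\theta}$, and they satisfy
\begin{equation*}
\ell_{q+1}=(X-a-2q\theta)\,\ell_q-q\theta\bigl(a+(q-1)\theta\bigr)\,\ell_{q-1}.
\end{equation*}
After setting $X=a+\rho u$ and dividing by $\rho^{q+1}$, this tends to the
recurrence $h_{q+1}=uh_q-q\sigma\theta h_{q-1}$ of the polynomials
$h_q(u;\sigma\theta)$. This settles the case $p=0$.

Now let $p\ge1$. Write $\eta'=(\eta_1,\dots,\eta_{p-1})$, and let $\zeta^j$ be
$\zeta$ with $\zeta_j$ removed. As functions of $\eta_p$, both $\Phi$ and $Z$ have
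at most simple poles, located at the $\zeta_j$; the apparent poles of $Z$ at
$\eta_p=\eta_i$ are absent by symmetry. As $\eta_p\to\infty$, $\Phi$ tends to
$\Phi(\eta'|\zeta)$, while $Z$ tends to zero because the terms $I$ and $I\cup\{p\}$
cancel. The residues at $\eta_p=\zeta_j$ come from the terms with $j\in A$ and with
$p\in I$, respectively. The partial fraction expansions are therefore
\begin{align*}
\Phi(\eta|\zeta)&=\Phi(\eta'|\zeta)
-\sum_{j=1}^q(\zeta_j+a)\,R_j\,\Phi(\eta'|\zeta^j),\\
Z(\eta|\zeta)&=\sum_{j=1}^qR_j\,Z(\eta'|\zeta^j),
\end{align*}
with the same coefficients
\begin{equation*}
R_j=\frac{\theta}{\eta_p-\zeta_j}\prod_{i<p}V(\eta_i-\zeta_j)
\prod_{k\ne j}V(\zeta_j-\zeta_k).
\end{equation*}
By induction on $p$, we have $\Phi(\eta'|\zeta)=O(\rho^{p+q-1})$ and
\begin{equation*}
-\rho^{-p-q}(\zeta_j+a)\,\Phi(\eta'|\zeta^j)\longrightarrow
(-\sigma)^p\,h_{q-p}(u;\sigma\theta)\,Z(\eta'|\zeta^j).
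\end{equation*}
Multiplying by $R_j$ and summing over $j$ completes the induction.
\end{proof}

\subsection{The Pieri formula}\label{sec32}
We keep the notation of Section~\ref{sec2}. Call a map $c:K\to\{0,1,2\}$
{\em admissible} if $c_j\ge c_k$ whenever $j<k$ and $\nu_j=\nu_k$, and define
$\deg c$ by (\ref{deg}).

\begin{theorem}\label{pieri}
For all $\theta,\sigma>0$, the polynomials $H_\nu=H_\nu(y;\theta,\sigma)$ satisfy
\begin{equation}\label{Hpieri}
\prod_{j=1}^m(u-y_j)\,H_\nu=\sum_\epsilon(-1)^{m-|K|}\,\Psi_\epsilon
\prod_{\epsilon_j=-1}\sigma\xi_j\;U_K(u)\,H_{\nu+\epsilon},
\end{equation}
where
\begin{equation}\label{UH}
U_K(u)=\sum_ch_{\deg c}(u;\sigma\theta)\prod_{c_j<2}(-1)^{c_j}\sigma\xi_j
\prod_{c_j=c_k+1}\!\!V(\xi_j-\xi_k)\prod_{c_j=c_k+2}\!\!S(\xi_j-\xi_k)
\end{equation}
and $c$ runs over the admissible maps. No denominator in these formulas vanishes.
\end{theorem}

The previously known Pieri coefficients \cite[Theorem 2.8]{vD} are those that come
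from the leading term $u^{|K|}$ of $U_K(u)$.

\begin{proof}
Suppose first that $\theta$ is irrational. In (\ref{Lpieri}) replace $u$ and $y_j$
by $a+\rho u$ and $a+\rho y_j$, and divide by $\rho^{m+|\nu|}$. If $\epsilon$ has
$n_\pm$ entries equal to $\pm1$, then $L_{\nu+\epsilon}$ supplies the power
$\rho^{|\nu|+n_+-n_-}$ by (\ref{limit}), and the factors $\xi_j+a-1$ supply
$(\sigma\rho^2)^{n_-}$. Since $m-n_+-n_-=|K|$, we obtain (\ref{Hpieri}) once we
show that $\rho^{-|K|}U_K^L(a+\rho u)$ tends to (\ref{UH}).

In (\ref{UL}) we have $[A,B][C,B]=[K\setminus B,B]$. Summing first over $A$ for
fixed $B$ gives
\begin{equation*}
U_K^L(a+\rho u)=\sum_{B\subset K}\prod_{k\in B}(-\xi_k)\;[K\setminus B,B]\;
\Phi\bigl((\xi_k-1)_{k\in B}\,\big|\,(\xi_j)_{j\in K\setminus B}\bigr).
\end{equation*}
The arguments of $\Phi$ are distinct because $\theta$ is irrational. By
Lemma~\ref{key} the required limit exists and equals
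\begin{equation*}
\sum_{B\subset K}h_{|K|-2|B|}(u;\sigma\theta)\prod_{k\in B}\sigma\xi_k\;
[K\setminus B,B]\;
Z\bigl((\xi_k-1)_{k\in B}\,\big|\,(\xi_j)_{j\in K\setminus B}\bigr).
\end{equation*}
Expand $Z$ as a sum over $I\subset B$, and let $c$ take the value $0$ on $I$, $1$ on
$B\setminus I$ and $2$ on $K\setminus B$. A pair with $(c_j,c_k)=(2,1)$ or $(1,0)$
contributes $V(\xi_j-\xi_k)$. A pair with $(c_j,c_k)=(2,0)$ contributes
$V(\xi_j-\xi_k)V(\xi_k-1-\xi_j)=S(\xi_j-\xi_k)$. This is (\ref{UH}), except that
the sum runs over all maps $c$.

On a block of equal parts of $\nu$ the sequence $\epsilon$ decreases weakly, so $K$
meets the block in an interval. Hence, if $c$ is not admissible, there are
$k,k+1\in K$ with $\nu_k=\nu_{k+1}$ and $c_{k+1}>c_k$. The corresponding term
contains the factor $V(\xi_{k+1}-\xi_k)=V(-\theta)=0$. This proves the formula for
irrational $\theta$.

Finally let $\theta>0$ be arbitrary. In $\Psi_\epsilon$ we have
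$r\le\epsilon_k-\epsilon_j\le\nu_j-\nu_k$, so all arguments of $S$ are positive. In
(\ref{UH}) the $\xi_j$ are distinct, so a denominator could vanish only if
$\xi_k-\xi_j=1$ with $c_j=2$ and $c_k=0$. This would force $k<j$ and $\nu_k=\nu_j$,
which admissibility excludes. Thus every term is continuous in $\theta>0$, and the
formula extends to rational $\theta$.
\end{proof}

\subsection{Construction of the eigenfunctions}\label{sec33}
We now convert the Pieri formula into a branching rule, following the method of
\cite{vDE}. The dual Cauchy identity that we need is proved there; we include a
short derivation in our normalization.

Let $\Omega_n=\prod_{i=1}^n\prod_{j=1}^m(x_i-y_j)$. For $\mu\subset(m^n)$ put
$\tilde\mu=(n-\mu_m',\dots,n-\mu_1')$. The dual Cauchy identity for Jack polynomials
\cite[Sections VI.5 and VI.10]{Mac}, together with
$(y_1\cdots y_m)^nJ_{\mu'}(1/y)=J_{\tilde\mu}(y)$, gives
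\begin{equation*}
\Omega_n=\sum_{\mu\subset(m^n)}(-1)^{|\tilde\mu|}J_\mu(x;\lambda)\,
J_{\tilde\mu}(y;1/\lambda).
\end{equation*}
Differentiation shows that
$\Delta_\lambda^x\Omega_n=(\Sigma_1-\lambda\Sigma_2)\Omega_n$ and
$\Delta_{1/\lambda}^y\Omega_n=(\Sigma_2-\Sigma_1/\lambda)\Omega_n$, where
\begin{equation*}
\Sigma_1=\sum_i\sum_{j\ne j'}\frac1{(x_i-y_j)(x_i-y_{j'})},\qquad
\Sigma_2=\sum_j\sum_{i\ne i'}\frac1{(x_i-y_j)(x_{i'}-y_j)}.
\end{equation*}
So $\Omega_n$ is fixed by
$\exp(-\frac14\Delta_\lambda^x-\frac\lambda4\Delta_{1/\lambda}^y)$, and therefore
\begin{equation}\label{cauchy}
\Omega_n=\sum_{\mu\subset(m^n)}(-1)^{|\tilde\mu|}H_\mu(x_1,\dots,x_n)\,
H_{\tilde\mu}(y;1/\lambda,\lambda/2).
\end{equation}

\begin{prop}\label{branch}
If $\mu$ has at most $n$ parts, then
\begin{equation*}
H_\mu(x_1,\dots,x_n)=\sum_{\nu,c}w_n(\mu/\nu,c)\,h_{\deg c}(x_n)\,
H_\nu(x_1,\dots,x_{n-1}),
\end{equation*}
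summed over the marked double strips $(\mu/\nu,c)$ in which $\nu$ has at most $n-1$
parts.
\end{prop}

\begin{proof}
Choose $m\ge\max(\mu_1,1)$ and write $\Omega_n=\prod_j(x_n-y_j)\,\Omega_{n-1}$.
Expand $\Omega_{n-1}$ by (\ref{cauchy}); its terms are indexed by
$\nu\subset(m^{n-1})$ and contain $H_{\hat\nu}(y)$, where
$\hat\nu=(n-1-\nu_m',\dots,n-1-\nu_1')$. Apply Theorem~\ref{pieri} to
$H_{\hat\nu}$ with $u=x_n$, $\theta=1/\lambda$ and $\sigma=\lambda/2$, and compare
the coefficients of $H_{\tilde\mu}(y)$.

Column $j$ corresponds to the index $j^*=m+1-j$. The relation
$\tilde\mu=\hat\nu+\epsilon$ reads $\epsilon_{j^*}=1-d_j$, so it says that
$\mu/\nu$ is a double strip. Furthermore,
\begin{equation*}
\xi_{j^*}=z_j/\lambda,\quad\sigma\xi_{j^*}=z_j/2,\quad\sigma\theta=\tfrac12,\quad
V(t/\lambda)=v(t),\quad S(t/\lambda)=s(t).
\end{equation*}
Since $j\mapsto j^*$ reverses the order, admissible maps correspond to markings.
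The factors $\Psi_\epsilon\prod_{\epsilon_j=-1}\sigma\xi_j$ become the first line
of (\ref{weight}), to which the columns beyond $\mu_1$ contribute nothing. The
products in (\ref{UH}) become the second line. The signs cancel, because
$|\tilde\mu|-|\hat\nu|=\sum_j\epsilon_j\equiv m-|K|\pmod 2$.
\end{proof}

Applying Proposition~\ref{branch} for $n=N,N-1,\dots,1$ gives
(\ref{mainformula}). The denominators are those of Theorem~\ref{pieri}, so they do
not vanish. This proves Theorem~\ref{main}.

\subsection{The two-particle case}\label{sec34}
For $N=1$ the sum (\ref{mainformula}) has the single non-zero term
$h_{\mu_1}(x_1)$. For $N=2$ it gives, for example,
\begin{equation*}
H_{(2,2)}=h_2(x_1)h_2(x_2)+\lambda h_1(x_1)h_1(x_2)+\tfrac14\lambda(\lambda+1).
\end{equation*}
In general two of the three indices determine the state $h_r(x_1)h_{r'}(x_2)$. The
third cannot be removed.

\begin{prop}\label{nogo}
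For $N=2$, the coefficient of $h_2(x_1)h_2(x_2)$ in $H_{(6,2)}$ is
\begin{equation*}
\frac{3\lambda(\lambda+1)(\lambda^2-7\lambda-6)}{2(\lambda+2)(\lambda+3)}.
\end{equation*}
If it is written as a finite sum of ratios of products of linear polynomials in
$\mathbb Q[\lambda]$, then terms of both signs occur at
$\lambda_0=(7+\sqrt{73})/2$. In particular, it is not a single such ratio.
\end{prop}

\begin{proof}
We must have $\mu^{(1)}=(2)$. For the second strip, $K=\{1,\dots,6\}$ and
$z=(0,1,\lambda+2,\dots,\lambda+5)$. The markings of degree $2$ with non-zero weight
are $(2,2,c_3,c_4,2,2)$ with $(c_3,c_4)=(1,1)$, $(0,1)$, $(0,0)$. Their weights are
$\frac32\lambda(\lambda+1)$ times
\begin{equation*}
1,\qquad-\frac{6(\lambda+1)}{\lambda+3},\qquad
\frac{6\lambda(\lambda+1)}{(\lambda+2)(\lambda+3)},
\end{equation*}
respectively. The sum is as stated, and it vanishes at $\lambda_0$. No non-zero
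linear polynomial over $\mathbb Q$ vanishes at this irrational point.
\end{proof}

\subsection{A formula with $N^2$ indices}\label{sec35}
A second closed formula follows from the binomial theorem for Jack polynomials. As
with the formula in \cite{DES}, the generalized binomial coefficients enter through
a degeneration; here we degenerate the Sutherland operator. Put
\begin{equation*}
\gamma_\nu=\prod_{(i,j)\in\nu}\bigl(\nu_i-j+\lambda(\nu_j'-i)+1\bigr),\qquad
\gamma_\nu'=\prod_{(i,j)\in\nu}\bigl(\nu_i-j+\lambda(\nu_j'-i)+\lambda\bigr).
\end{equation*}
A {\em reverse tableau} $T$ of shape $\nu$ has entries in $\{1,\dots,N\}$ that
decrease weakly along rows and strictly down columns. It defines a chain of
horizontal strips, and its Jack weight $\psi_T$ is the product over these strips of
the first line of (\ref{weight}). We quote from \cite[(2.4), (2.5), (3.1),
(3.2)]{OO} the formulas
\begin{gather}
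J_\nu(x)=\sum_T\psi_T\prod_{(i,j)\in\nu}x_{T(i,j)},\qquad
J_\nu(1^N)=\frac1{\gamma_\nu'}\prod_{(i,j)\in\nu}\bigl(j-1+\lambda(N+1-i)\bigr),
\label{jack}\\
\frac{J_\mu(1+x_1,\dots,1+x_N)}{J_\mu(1^N)}
=\sum_{\nu\subset\mu}\binom\mu\nu\frac{J_\nu(x)}{J_\nu(1^N)},\label{binom}\\
\binom\mu\nu=\frac1{\gamma_\nu}\sum_{T'}\psi_{T'}
\prod_{(i,j)\in\nu}\bigl(\mu_{T'(i,j)}-j+1+\lambda(i-1)\bigr),\label{okounkov}
\end{gather}
where $T$ and $T'$ run over the reverse tableaux of shape $\nu$.

\begin{theorem}\label{wave}
Let $e_\nu=\sum_i\nu_i\bigl(\nu_i+\lambda(N+1-2i)\bigr)$. For all $\lambda>0$,
\begin{equation*}
H_\mu(x)=\frac{J_\mu(1^N)}{|\mu|!}\sum_{\nu\subset\mu}
\frac{(-1)^{|\mu|-|\nu|}}{J_\nu(1^N)}\binom\mu\nu\sum_T\psi_T\;
h_{|\mu|}\Bigl(\sum_{(i,j)\in\nu}x_{T(i,j)};\ \frac{e_\nu}2\Bigr).
\end{equation*}
\end{theorem}

With (\ref{okounkov}) inserted, this is a sum with product weights over pairs of
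tableaux of the same shape. It has $N+2\binom N2=N^2$ indices.

\begin{proof}
Write $\ee^x=(\ee^{x_1},\dots,\ee^{x_N})$. The Sutherland operator
\begin{equation*}
D=\sum_j\partial_{x_j}^2
+\lambda\sum_{j<k}\coth\frac{x_j-x_k}2\,(\partial_{x_j}-\partial_{x_k})
\end{equation*}
has the eigenfunctions $J_\nu(\ee^x)$ with eigenvalues $e_\nu$. On symmetric power
series, $\Delta_\lambda$ lowers degrees by two, while $D-\Delta_\lambda$ does not
lower degrees. The series $F=J_\mu(\ee^{x_1}-1,\dots,\ee^{x_N}-1)$ has lowest term
$J_\mu(x)$. Hence $\Delta_\lambda^kJ_\mu$ is the part of degree $|\mu|-2k$ of
$D^kF$. By (\ref{binom}) and homogeneity,
\begin{equation*}
F=\sum_{\nu\subset\mu}a_\nu J_\nu(\ee^x),\qquad
a_\nu=(-1)^{|\mu|-|\nu|}\binom\mu\nu\frac{J_\mu(1^N)}{J_\nu(1^N)}.
\end{equation*}
Together with (\ref{jack}) this gives, for $2k\le|\mu|$,
\begin{equation*}
\Delta_\lambda^kJ_\mu=\sum_{\nu\subset\mu}a_\nu\,e_\nu^k\sum_T\psi_T\,
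\frac{\bigl(\sum_{(i,j)\in\nu}x_{T(i,j)}\bigr)^{|\mu|-2k}}{(|\mu|-2k)!}.
\end{equation*}
Now multiply by $(-\frac14)^k/k!$ and sum over $k$.
\end{proof}

\section{Solutions of the deformed model}\label{sec4}
The deformed Calogero model has $N$ particles of mass $1$ and $\tilde N$ particles
of mass $-1/\lambda$; see \cite{HL2,DH}. Denote their coordinates by
$X=(x,\tilde x)$ and their masses by $m_j$. The reduced Hamiltonian is
$2\sum_jX_j\partial_{X_j}-\Delta_{N,\tilde N}$, where
\begin{equation*}
\Delta_{N,\tilde N}=\sum_j\frac1{m_j}\partial_{X_j}^2
+2\lambda\sum_{j<k}\frac{m_k\partial_{X_j}-m_j\partial_{X_k}}{X_j-X_k}.
\end{equation*}
Let $\Lambda=\mathbb C[q_1,q_2,\dots]$ be the algebra of symmetric functions, with
power sums $q_r$, and let $\varphi$ be the homomorphism
$q_r\mapsto\sum_jm_jX_j^r$. The {\em super Hermite polynomials} of \cite{DH} are,
up to normalization, the eigenfunctions
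\begin{equation*}
SH_\mu=\ee^{-\Delta_{N,\tilde N}/4}\,\varphi(J_\mu).
\end{equation*}
Put $b_\nu=\gamma_\nu'/\gamma_\nu$.

\begin{theorem}\label{super}
For all $\lambda>0$ and all partitions $\mu$,
\begin{equation*}
\begin{split}
SH_\mu(x,\tilde x)=\sum\ &\frac{(-1)^{|\nu|}}{b_\nu}\,
H_{\nu'}(\tilde x;1/\lambda,-\lambda/2)\\
&\times\prod_{n=1}^Nw_{n-\tilde N/\lambda}
\bigl(\mu^{(n)}/\mu^{(n-1)},c^{(n)}\bigr)\,h_{\deg c^{(n)}}(x_n).
\end{split}
\end{equation*}
The sum is over all chains $\nu=\mu^{(0)}\subset\dots\subset\mu^{(N)}=\mu$ of
marked double strips with $\nu_1\le\tilde N$, with no restriction on the number of
parts.
\end{theorem}

The first factor is itself given by Theorem~\ref{main}, since
$H_{\nu'}(\tilde x;1/\lambda,-\lambda/2)
=\tau^{|\nu|}H_{\nu'}(\tilde x/\tau;1/\lambda,\frac12)$ for $\tau^2=-\lambda$.

\begin{proof}
As in \cite{DH}, we treat the number of variables as a parameter $q_0=t$, and
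define on $\Lambda$ the operator
\begin{equation*}
\begin{split}
\Delta^{(t)}={}&\sum_{r,r'\ge1}rr'\,q_{r+r'-2}\,\partial_{q_r}\partial_{q_{r'}}\\
&+\sum_{r\ge2}r\Bigl((1-\lambda)(r-1)q_{r-2}
+\lambda\sum_{i=0}^{r-2}q_iq_{r-2-i}\Bigr)\partial_{q_r}.
\end{split}
\end{equation*}
Both masses satisfy $1-\lambda m_j^2=(1-\lambda)m_j$. The chain rule then gives
$\Delta_{N,\tilde N}\varphi=\varphi\Delta^{(t)}$ for $t=N-\tilde N/\lambda$. For
this $t$ we therefore have $SH_\mu=\varphi(H_\mu^{(t)})$, where
$H_\mu^{(t)}=\ee^{-\Delta^{(t)}/4}J_\mu$ depends polynomially on $t$.

Let $\iota:\Lambda\to\Lambda[u]$ be the homomorphism $q_r\mapsto q_r+u^r$. We claim
that
\begin{equation}\label{lift}
\iota H_\mu^{(t)}=\sum_{\nu,c}w_t(\mu/\nu,c)\,h_{\deg c}(u)\,H_\nu^{(t-1)}
\end{equation}
for all $t$, the sum being over all marked double strips. For an integer $t>|\mu|$
this is Proposition~\ref{branch}: the restriction on $\nu$ is then void, and
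evaluation in $t-1$ variables is injective in degrees up to $|\mu|$. Both sides are
polynomials in $t$, because the differences $z_j-z_k$ do not involve $t$. This
proves (\ref{lift}).

Applying (\ref{lift}) $N$ times removes $x_N,\dots,x_1$ and leaves the case $N=0$.
There $\Delta_{0,\tilde N}=-\lambda\Delta_{1/\lambda}$. By the duality of Jack
functions \cite[Section VI.10]{Mac}, $\varphi(J_\nu)$ equals
$(-1)^{|\nu|}b_\nu^{-1}J_{\nu'}(\tilde x;1/\lambda)$, which is zero if
$\nu_1>\tilde N$. This gives the first factor.
\end{proof}

\section{The series solutions of Halln\"as and Langmann}\label{sec5}
For $\bn\in\mathbb Z^N$ let $f_\bn(x)$ be the coefficient of
$y_1^{-n_1}\cdots y_N^{-n_N}$ in
\begin{equation*}
\prod_{j<k}(1-y_j/y_k)^\lambda\prod_{j,k=1}^N(1-x_j/y_k)^{-\lambda},
\end{equation*}
expanded in powers of $y_j/y_k$ and $x_j/y_k$. It is a homogeneous symmetric
polynomial of degree $|\bn|=n_1+\dots+n_N$, or zero. The polynomial $P_\bn$ of
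\cite[Theorem 1.1]{HL1} equals $f_\bn$ plus terms of lower degree, and it solves
the eigenvalue equation for (\ref{reduced}) with eigenvalue $2|\bn|$.

It is conjectured in \cite{HL1} that $P_\bn\ne0$ also when $\bn$ is not a
partition. The conjecture has to be read with the necessary condition, implicit in
that paper, that all tail sums $t_l=n_l+\dots+n_N$ are non-negative.

\begin{theorem}\label{conj}
Let $\lambda>0$ and $\bn\in\mathbb Z^N$.
\begin{enumerate}
\item We have $P_\bn=\ee^{-\Delta_\lambda/4}f_\bn=\sum_{|\mu|=|\bn|}C_{\bn\mu}H_\mu$,
where $C_{\bn\mu}$ is the coefficient of $y_1^{-n_1}\cdots y_N^{-n_N}$ in
$b_\mu J_\mu(1/y)\prod_{j<k}(1-y_j/y_k)^\lambda$.
\item If $\lambda$ is not an algebraic integer, then $P_\bn\ne0$ if and only if
$t_l\ge0$ for all $l$. This covers every rational $\lambda$ that is not an integer.
\item The conclusion of (2) fails for every integer $\lambda$ when $N\ge2$, and for
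an irrational $\lambda$ when $N=3$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Conjugation by $\ee^{\Delta_\lambda/4}$ turns (\ref{reduced}) into
$2\sum_jx_j\partial_{x_j}$. So $\ee^{\Delta_\lambda/4}P_\bn$ is homogeneous of
degree $|\bn|$, and it must equal $f_\bn$. Now use the Cauchy identity
$\prod_{j,k}(1-x_j/y_k)^{-\lambda}=\sum_\mu b_\mu J_\mu(x)J_\mu(1/y)$
\cite[Section VI.10]{Mac}.

(2) By (1), $P_\bn=0$ if and only if $f_\bn=0$. Write
$\prod_j(1-x_j/y)^{-\lambda}=\sum_rg_r(x)y^{-r}$. Then
\begin{equation*}
f_\bn=\sum\ \prod_{j=1}^Ng_{k_{0j}}(x)
\prod_{1\le i<j\le N}\frac{(-\lambda)_{k_{ij}}}{k_{ij}!},
\end{equation*}
summed over the integers $k_{ij}\ge0$, $0\le i<j\le N$, that satisfy
$\sum_{i<l\le j}k_{ij}=t_l$ for $l=1,\dots,N$. The sum is empty if some $t_l$ is
negative.

Otherwise set $x=(1,0,\dots,0)$, so that $g_r=(\lambda)_r/r!$, and multiply by
$\prod_lt_l!$. Since $\sum_{i<l}k_{il}\le t_l$, the product $\prod_{i<l}k_{il}!$
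divides $t_l!$. Every term is thus a polynomial in $\mathbb Z[\lambda]$, of degree
\begin{equation*}
\sum_{i<j}k_{ij}\le\sum_{i<j}(j-i)k_{ij}=\sum_lt_l.
\end{equation*}
Equality holds for exactly one term, the one with $k_{l-1,l}=t_l$, and its leading
coefficient is $\pm1$. Hence $\pm f_\bn(1,0,\dots,0)\prod_lt_l!$ is a monic
polynomial in $\mathbb Z[\lambda]$, and all its roots are algebraic integers.

(3) For $\bn=(0,\dots,0,-k,k)$ we have $f_\bn=(-1)^k\binom\lambda k$, which vanishes
for integers $k>\lambda$ if $\lambda$ is an integer. For $\bn=(-2,0,2)$,
\begin{equation*}
f_\bn=\binom\lambda2^2-\lambda^3+\binom\lambda2
=\frac\lambda4\,(\lambda^3-6\lambda^2+3\lambda-2).
\end{equation*}
The monic cubic has a root between $5$ and $6$, which is necessarily irrational.
\end{proof}

\section{Concluding remarks}\label{sec6}

\begin{remark}
The term $\epsilon=0$ in (\ref{Hpieri}) gives expectation values in all excited
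states. By orthogonality, the mean of $\prod_j(u-x_j)$ in the state $\psi_0H_\nu$ is
$U_{\{1,\dots,N\}}(u)$, taken at $m=N$, $\theta=\lambda$ and $\sigma=\frac12$. For
$N=2$ and $\xi_1-\xi_2\neq1$ it equals
\begin{equation*}
u^2+\frac{\lambda(1-\lambda)}2\,\frac{\xi_1+\xi_2+1}{(\xi_1-\xi_2)^2-1}.
\end{equation*}
\end{remark}

\begin{remark}
The orthogonal eigenfunctions of the $B_N$ model, which is also treated in
\cite{HL1}, are the Laguerre polynomials in the variables $x_j^2$. Their branching
rule is already explicit in \cite{vDE}. With Theorem~\ref{main}, closed formulas for
the orthogonal eigenbasis are thus available for all classical root systems.
\end{remark}

\begin{remark}
Two questions remain. Proposition~\ref{nogo} shows that our number of indices is
minimal in the free boson basis for $N=2$, but we have no such statement for larger
$N$. Also, we have not determined exactly which irrational algebraic integers
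$\lambda$ violate the conclusion of Theorem~\ref{conj}(2).
\end{remark}

\appendix

\section{Proof of the limit (\ref{limit})}\label{appA}
The substitution $y_j\mapsto a+\rho y_j$ preserves the span of the $M_\kappa$ with
$\kappa<\nu$, and it sends $\rho^{-|\nu|}M_\nu$ to $M_\nu$ plus an element of this
span. The polynomial $\rho^{-|\nu|}L_\nu(a+\rho y)$ is therefore obtained by the
same orthogonalization as $H_\nu$, with $\ee^{-y^2/2\sigma}$ replaced by
\begin{equation*}
\Bigl(1+\frac y{\sigma\rho}\Bigr)^{\sigma\rho^2-1}\ee^{-\rho y},\qquad
y>-\sigma\rho.
\end{equation*}
These functions are log-concave for large $\rho$, and they converge locally
uniformly to $\ee^{-y^2/2\sigma}$. They are therefore bounded by
$C\ee^{-\delta|y|}$ for some $C,\delta>0$ independent of large $\rho$. By dominated
convergence, the Gram matrix of the finitely many $M_\kappa$, $\kappa\le\nu$, tends
to the positive definite Gram matrix for the Hermite weight. This implies
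(\ref{limit}).

\end{document}
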